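\documentclass[secnumarabic,nobibnotes,aps,prd,showkeys,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{From the Kasner to the de Sitter Universe in $f(T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a diagonal frame, the vacuum Bianchi I equations of $f(T)$ gravity freeze the torsion scalar, so the Kasner solution with $T=0$ and the de Sitter solution with $T=T_*$ lie on disconnected branches. We study the nonlinear stability problem without this restriction. We first characterize the vacuum Bianchi I metrics for an arbitrary frame. For every nonlinear analytic $f$ which admits the Kasner solution with $f_T>0$, we then find arbitrarily small periodic perturbations which make that solution inflate or recollapse. Among geometries with homogeneous torsion, every non-flat Kasner solution is a saddle point. For a class of theories which contains all the power-law models with a de Sitter vacuum, we prove that analytic solutions leave this point and converge to the de Sitter vacuum, thereby joining the two branches. These solutions require one parameter to be tuned. Stronger perturbations end in a sudden singularity.
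\end{abstract}

\keywords{Cosmology; $f(T)$ gravity; Kasner universe; Stability}
\maketitle

\section{Introduction}

Modifications of general relativity (GR) can generate accelerated expansion without any matter source. One of the most studied is $f(T)$ gravity \cite{Ferraro,Linder}, whose lagrangian is a nonlinear function of the torsion scalar of a flat connection. Its field equations are of second order, but they distinguish between frames which define the same metric \cite{SLB}. The stability of a solution therefore depends on how the frame is allowed to vary.

The Kasner universe \cite{kasner} is the basic anisotropic vacuum solution of GR. Its scale factors are $a_i=t^{p_i}$, with $\sum p_i=\sum p_i^2=1$. The diagonal frame has $T=0$, and so the solution survives whenever $f(0)=0$ \cite{ftSing}.

Paliathanasis, Levi Said and Barrow \cite{PSB} linearized the diagonal field equations for power-law and exponential models. They concluded that the Kasner solution is a saddle point, and argued from numerical solutions that small fluctuations carry it to a de Sitter universe. Skugoreva and Toporensky \cite{ST} pointed out that this cannot happen with a diagonal frame. The constraint $f=2Tf_T$ fixes $T$, the branch $T=0$ contains only solutions of GR, and the orbits which reach de Sitter have $T=T_*\neq0$ at all times. The same conclusion is reached in ref.~\cite{GH}, and in ref.~\cite{DD} time-dependent Lorentz transformations were found to leave the background dynamics unchanged.

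Two wider classes of frames are known. Izumi, Gu and Ong \cite{IGO} used a boost which is linear in a space coordinate, with a rate that varies in time, and showed that the anisotropy of an axisymmetric Bianchi I metric can then be any function of time. The torsion of those solutions is unbounded in space. Coley and van den Hoogen \cite{CvdH} constructed the homogeneous Bianchi I spin connections and gave power-law solutions. To our knowledge, the stability of the Kasner universe has not been decided in the latter class, and no solution with homogeneous torsion is known to join the two branches.

Here we prove that such solutions exist. The evolution proposed in ref.~\cite{PSB} thus does occur, although by a different mechanism, and the separation of the branches found in ref.~\cite{ST} does not extend to homogeneous geometries in general. The paper is arranged as follows.

In Section \ref{field} we give the field equations and characterize their Bianchi I solutions with no assumption on the frame. In Section \ref{stability} we construct small periodic perturbations which destabilize the Kasner universe, and show that it is a saddle point when the torsion is homogeneous. Section \ref{deSitter} contains the main result, an orbit from that point to the de Sitter vacuum, and its application to the models of ref.~\cite{PSB}. We discuss the scope of the results in Section \ref{conc}.

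The signature is $(-,+,+,+)$. Indices $a,b,c$ run from $0$ to $3$ and $i,j,k$ from $1$ to $3$. All fields are smooth.

\section{$f(T)$ teleparallel gravity}
\label{field}

Let $\theta^a$ be an orthonormal coframe with Levi-Civita connection $\mathring\omega^{ab}$, and let $\omega^{ab}$ be a flat Lorentz connection. Locally $\omega=L^{-1}dL$, and the pair $(\theta,\omega)$ is equivalent to the frame $e=L\theta$ with zero spin connection. Write the contorsion as $\mathring\omega^{ab}-\omega^{ab}=K^{ab}{}_c\theta^c$ and put $K^a=K^{ab}{}_b$. The torsion scalar is
\begin{equation}
T=K_aK^a+K_{acb}K^{cba}=R-2\nabla_aK^a . \label{T}
\end{equation}
As in ref.~\cite{PSB}, it equals $-6H^2$ in a flat Friedmann universe.

We assume that $f$ is analytic and nonlinear on an open interval $I\ni0$, with $f(0)=0$ and $f_T>0$, and we consider solutions with $T\in I$. Define
\begin{equation}
\phi=f_T,\qquad \Lambda=\frac12\Big(T-\frac f\phi\Big),\qquad U=\phi^2\Lambda,\qquad \Gamma=T\phi-\frac f2 ,
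\end{equation}
so that
\begin{equation}
\Lambda_T=\frac{ff_{TT}}{2\phi^2},\qquad U_T=f_{TT}\Gamma,\qquad \Gamma_T=\frac\phi2+Tf_{TT}. \label{ders}
\end{equation}
None of $\phi$, $\Lambda$ and $\Gamma$ is constant on an interval. The vacuum field equations of the action $\int\sqrt{-g}\,f(T)\,d^4x$, written with the Einstein tensor \cite{SLB,GH}, are
\begin{equation}
\phi\left(G^a{}_c+\Lambda\delta^a_c\right)=\left(K^{ab}{}_c+\delta^a_cK^b-\delta^b_cK^a\right)\partial_b\phi . \label{FE}
\end{equation}
For constant $T$ they are the equations of GR with cosmological constant $\Lambda(T)$ \cite{FF}.

\subsection{Bianchi I spacetimes with an arbitrary frame}

Consider the metric $ds^2=-dt^2+h_{ij}(t)dx^idx^j$, where $h$ need not be diagonal and $\omega$ need not be homogeneous.

The bracket on the right of Eq.~(\ref{FE}) is antisymmetric in $a,b$. Contraction with $\partial_a\phi$ shows that $-\Lambda(T)$ is an eigenvalue of $G^a{}_c$ wherever $d\phi\neq0$. If $T$ were not constant on some slice, that slice would contain a connected open set on which $f_{TT}$ and the spatial gradient of $T$ are nonzero. The eigenvalues depend only on $t$, so $\Lambda(T)$ would be constant on this set, which is impossible. Hence $T=T(t)$.

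Choose $\theta^0=dt$ and homogeneous forms $\theta^i$ with $\dot\theta^i=H_{ij}\theta^j$, where the Hubble matrix $H$ is symmetric. Then $\mathring\omega^{0i}=H_{ij}\theta^j$ and $\mathring\omega^{ij}=0$. We use the notation
\begin{equation}
\Theta=\tr H,\qquad P=\phi H,\qquad \langle M,M'\rangle=\tr M\tr M'-\tr(MM').
\end{equation}
In terms of the self-dual forms $\mathcal A^i=\omega^{0i}+\frac\ii2\epsilon_{ijk}\omega^{jk}$, flatness reads
\begin{equation}
d\mathcal A^i+\frac\ii2\epsilon_{ijk}\mathcal A^j\wedge\mathcal A^k=0. \label{flat}
\end{equation}
On a slice we write $\mathcal A^i=A_{ij}\theta^j$ and $A=B+\ii C$, with $B$ and $C$ real.

The Einstein tensor has $G^0{}_0=-\frac12\langle H,H\rangle$ and $G^0{}_i=0$. Its spatial part is $\mathcal R-(\tr\mathcal R)\one+\frac12\langle H,H\rangle\one$, where $\mathcal R=\dot H+\Theta H$. The right side of Eq.~(\ref{FE}) vanishes for $a=0$, equals $\dot\phi\,\epsilon_{ijk}C_{kj}$ for $(a,c)=(i,0)$, and has spatial part $\dot\phi\,[\tr(H-B)\one-(H-B)]$. The field equations are therefore $\dot\phi\,(C-C^{\mathsf T})=0$ and
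\begin{gather}
\langle P,P\rangle=2U, \label{E1}\\
M:=\dot P+\Theta P-\phi\Lambda\one=\dot\phi B. \label{E2}
\end{gather}
In particular, when $\dot\phi\neq0$ the matrix $A$ is symmetric and $B$ is constant on the slice.

For symmetric $A$, Eq.~(\ref{T}) gives $T=-\langle H-B,H-B\rangle+\langle C,C\rangle$, because the time components of $\omega$ multiply only the antisymmetric parts of $B$ and $C$. Symmetry also gives $\theta^i\wedge d\mathcal A^i=0$ on the slice. Then Eq.~(\ref{flat}) implies $\langle A,A\rangle=0$, and so $\langle B,B\rangle=\langle C,C\rangle$. Given Eq.~(\ref{E1}), the function $T(t)$ is thus the torsion scalar of the frame if and only if
\begin{equation}
\langle P,B\rangle=\Gamma(T). \label{E3}
\end{equation}
For the diagonal frame $B=0$, and we recover the constraint $f=2Tf_T$. Finally, Eqs.~(\ref{ders}) and (\ref{E2}) imply
\begin{equation}
\Big(\frac d{dt}+2\Theta\Big)\big(\langle P,P\rangle-2U\big)=2\dot\phi\,\big(\langle P,B\rangle-\Gamma\big). \label{prop}
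\end{equation}

\subsection{The general vacuum solution}
\label{general}

We now determine which matrices $B$ can occur when $\dot\phi\neq0$. Rotate the frame on the slice so that $B=\diag(\beta_1,\beta_2,\beta_3)$, and put $B^i=B_{ij}\theta^j$ and $C^i=C_{ij}\theta^j$. Since $dB^i=0$ on the slice, the real and imaginary parts of Eq.~(\ref{flat}) are
\begin{gather}
\beta_iC_{jk}=0,\qquad \beta_jC_{kk}+\beta_kC_{jj}=0\qquad(i,j,k\text{ distinct, no sum}), \label{real}\\
dC^i=\tfrac12\epsilon_{ijk}\left(C^j\wedge C^k-B^j\wedge B^k\right). \label{imag}
\end{gather}
If no $\beta_i$ vanishes, Eq.~(\ref{real}) forces $C=0$, which contradicts Eq.~(\ref{imag}). Let $\beta_3=0$, and suppose that $\beta_1\beta_2\neq0$. Then Eq.~(\ref{real}) gives $C^3=0$ and $\beta_1C_{22}+\beta_2C_{11}=0$, while Eq.~(\ref{imag}) gives
\begin{equation}
dC^1=dC^2=0,\qquad \beta_1\beta_2=C_{11}C_{22}-C_{12}^2 . \label{rank2}
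\end{equation}
If $\beta_1\beta_2>0$, then $C_{11}C_{22}\le0$ and the last equation fails. In every case the middle eigenvalue of $B$ is zero.

Conversely, suppose that $H(t)$ and $T(t)$ satisfy Eq.~(\ref{E1}) on an interval where $\dot\phi\ne0$. Suppose also that $B:=M/\dot\phi$ has constant rank and eigenvalues $\beta_+\ge0\ge\beta_-$ and $0$. With unit eigenvectors $n_\pm$, the vector $\mathbf z=\sqrt{\beta_+}\,n_++\ii\sqrt{-\beta_-}\,n_-$ can be chosen smooth, and $A=\mathbf z\mathbf z^{\mathsf T}$ has real part $B$. The corresponding spatial connection $\Omega_j(t)dx^j$ has commuting coefficients, because $A$ has rank at most one. It is therefore the spatial part of $L^{-1}dL$ for $L=\exp(x^j\Omega_j(t))$. Eq.~(\ref{E3}) follows from Eq.~(\ref{prop}), so this frame solves all the field equations.

If instead $T$ is constant and $M=0$, the eigenvectors of $H$ are constant and the metric is a diagonal Einstein metric. A frame for it is given in Section \ref{periodic}. We arrive at the following description.

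\medskip\noindent\textbf{Result 1.} \emph{In every vacuum solution with a Bianchi I metric, $T$ depends only on time, Eq.~(\ref{E1}) holds, the middle eigenvalue of $M$ is zero, and $M=0$ whenever $\dot\phi=0$. These conditions are also sufficient on any interval where $T$ is constant, or where $\dot\phi\neq0$ and $M$ has constant rank. Such intervals cover an open dense set of times.}

\medskip The frames of ref.~\cite{IGO} belong to the axisymmetric case in which $A$ is real.

\section{Stability of the Kasner Universe}
\label{stability}

We consider two kinds of perturbations whose torsion is bounded in space: frames which are periodic, and geometries whose torsion is homogeneous.

\subsection{Periodic frames}
\label{periodic}

Following the strategy of ref.~\cite{FF}, we look for a frame with a prescribed constant value $T_0$ of the torsion scalar. Let $\theta^i=a_i(t)dx^i$ describe a diagonal Einstein metric with cosmological constant $\Lambda_0=\Lambda(T_0)$. Let $J$ generate rotations of the $(2,3)$ plane. Let $L_0(t)$ be the product of a boost of rapidity $\chi(t)$ in the $(0,2)$ plane and a rotation through a constant angle $\rho$ in the $(1,3)$ plane. The frame
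\begin{equation}
e=\exp(kx^1J)\,L_0(t)\exp(-kx^1J)\,\theta \label{per}
\end{equation}
has period $2\pi/k$ in $x^1$ and is independent of $x^2$ and $x^3$.

Its connection has only $dt$ and $dx^1$ components, and conjugation by $\exp(kx^1J)$ does not change their $(0,1)$ entries. Since $(L_0^{-1}JL_0)^0{}_1=\sin\rho\sinh\chi$, we have $\omega^{0b}{}_b=k\sin\rho\sinh\chi/a_1$, while $\omega^{1b}{}_b$ depends only on $t$. The second form of Eq.~(\ref{T}) gives
\begin{equation}
T=-2\Lambda_0+\frac{2k\sin\rho}{a_1a_2a_3}\frac d{dt}\left(a_2a_3\sinh\chi\right).
\end{equation}
Hence $T=T_0$, and Eq.~(\ref{FE}) is satisfied, if
\begin{equation}
\sinh\chi=\frac{T_0+2\Lambda_0}{2k\,a_2a_3\sin\rho}\int_{t_0}^ta_1a_2a_3\,dt .
\end{equation}

We apply this to the Kasner--(anti-)de Sitter metric
\begin{equation}
a_i=\Big(\frac{\sinh\ell t}\ell\Big)^{1/3}\Big(\frac2\ell\tanh\frac{\ell t}2\Big)^{p_i-1/3},\qquad \ell^2=3\Lambda_0,
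\end{equation}
with $\rho=\sqrt{|T_0|}$. As $T_0\to0$ we have $a_i\to t^{p_i}$ and $\chi=O(\sqrt{|T_0|})$, with all derivatives, on compact subintervals of $t>0$. The frame (\ref{per}) then converges to the diagonal Kasner frame, uniformly in space. However, $\Lambda_0\neq0$ for all small $T_0\neq0$. If $\Lambda_0>0$ all the Hubble rates tend to $\ell/3$, and if $\Lambda_0<0$ the volume returns to zero at $t=\pi/|\ell|$.

No other Bianchi I metrics have periodic frames. To see this, let the slices be tori on which $e$ is globally defined, and suppose that $\dot\phi\neq0$ on some interval. The timelike vector $V$ of the frame $e$ is parallel for $\omega$, so on each slice
\begin{equation}
dV^i=-B^iV^0-\epsilon_{ijk}V^jC^k . \label{par}
\end{equation}
Its average $\bar V$ over the slice is also timelike. The trace of Eq.~(\ref{par}) is $\partial_iV^i=-V^0\tr B$, and averaging gives $\tr B=0$. By Section \ref{general}, we may take $B=\diag(\beta,-\beta,0)$.

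Suppose that $\beta\neq0$. Then $C_{11}=C_{22}$, and by Eq.~(\ref{rank2}) the functions $C_\pm=C_{12}\pm C_{11}$ satisfy
\[
(\partial_1\mp\partial_2)C_\pm=\partial_3C_\pm=0,\qquad C_+C_-=\beta^2 .
\]
Both are therefore constant. Averaging $\partial_1V^1$ and $\partial_1V^2$ gives $\beta\bar V^0=C_{12}\bar V^3$ and $C_{11}\bar V^3=0$. It follows that $C_{11}=0$, $|C_{12}|=|\beta|$ and $|\bar V^3|=|\bar V^0|$, which is a contradiction. Hence $B=0$ throughout the interval. Eq.~(\ref{E3}) then makes $T$ constant, contrary to $\dot\phi\neq0$.

\medskip\noindent\textbf{Result 2.} \emph{For every $f$ under consideration, each Kasner solution has periodic perturbations, arbitrarily small in every $C^m$ norm on a given compact time interval, which become de Sitter at late times or recollapse. The outcome is decided by the sign of $T_0f_T(T_0)-f(T_0)$. Moreover, $T$ is constant in every vacuum solution with a Bianchi I metric and a periodic frame.}

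\medskip The cosmological constant generated in this way is small and depends on the perturbation. To reach the de Sitter vacuum of the diagonal frame, $T$ has to evolve.

\subsection{Homogeneous torsion}
\label{homog}

Let $m=m_jdx^j=\mu_i(t)\theta^i$ be a constant complex one-form with $\mu\cdot\mu\neq0$, where the dot product is bilinear. Then $\dot\mu=-H\mu$. With either choice of square root, set
\begin{equation}
Z=\frac\mu{\sqrt{\mu\cdot\mu}},\qquad \mathcal A=Z\,m+\ii\,(Z\times\dot Z)\,dt . \label{conn}
\end{equation}
Eq.~(\ref{flat}) holds because $(Z\times\dot Z)\times Z=\dot Z$, and $A=Z\mu^{\mathsf T}$ is symmetric. These connections, labelled by three complex constants, are of the type found in ref.~\cite{CvdH}. They contain no free function, and all components of their torsion depend only on time. The field equations are Eqs.~(\ref{E1})--(\ref{E3}).

Let $v$ be proportional to $\sqrt{\det h}$. We introduce constants $\varepsilon>0$ and $\lambda\neq0$ and the variables
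\begin{equation}
dt=\sqrt\varepsilon\,v\phi\,d\tau,\qquad \Pi=\sqrt\varepsilon\,vP,\qquad \mu=\frac{\sqrt\varepsilon\,\lambda}v\,\xi,\qquad Z=\frac\xi w,\qquad w=\sqrt{\xi\cdot\xi}. \label{scale}
\end{equation}
Here $\sqrt\varepsilon$ sets the time at which the perturbation acts and $\lambda$ sets its amplitude. Put
\begin{equation}
\B=\re\frac{\xi\xi^{\mathsf T}}w,\qquad Q=\Pi-\varepsilon\lambda\phi\B .
\end{equation}
With a prime for $d/d\tau$, the evolution equations and Eq.~(\ref{E3}) become
\begin{gather}
v'=v\tr\Pi,\qquad \xi'=(\tr\Pi)\xi-\Pi\xi,\qquad Q'=\varepsilon\left(v^2U\one-\lambda\phi\B'\right), \label{ode}\\
\Gamma(T)=\lambda g,\qquad g:=\frac{\langle\Pi,\B\rangle}{v^2}=\frac{\re w'}{v^2}. \label{alg}
\end{gather}
The derivative $\B'$ is evaluated with the equation for $\xi$, so $T'$ appears nowhere. By Eq.~(\ref{prop}), $\langle\Pi,\Pi\rangle-2\varepsilon v^2U$ is a first integral, and Eq.~(\ref{E1}) requires it to vanish. We use the invariant subsystem $\xi_2=Q_{12}=Q_{23}=0$.

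The exponents of a non-flat Kasner solution can be written as $(p_1,p_2,p_3)=(-s,1+s,s+s^2)/(1+s+s^2)$ with $s\geq1$. Therefore
\begin{equation}
\gamma:=p_3-2p_1-1=\frac{2s-1}{1+s+s^2}>0 . \label{gamma}
\end{equation}
To study this solution near $t=0$ we introduce real variables $y,u,X,q$ and a complex variable $Y$ by
\begin{equation}
v=uy,\qquad \xi=y^2\left(uY,\;0,\;\ii+u^2X\right),\qquad Q_{13}=uq .
\end{equation}
We take $w=\ii y^2D$, where $D=\sqrt{(1-\ii u^2X)^2-u^2Y^2}$ equals one at $u=0$. Then $\B_{11}=v^2b_{11}$, $\B_{33}=v^2b_{33}$ and $\B_{13}=uy^2b_{13}$, where
\begin{equation}
b_{11}=\im\frac{Y^2}D,\qquad b_{33}=-\frac1{u^2}\im\frac{(1-\ii u^2X)^2}D,\qquad b_{13}=\re\frac{Y(1-\ii u^2X)}D .
\end{equation}
These functions are analytic at $u=0$ and vanish for $X=Y=0$. With the abbreviations
\[
\alpha_i=\tr\Pi-\Pi_{ii},\qquad j=q+\varepsilon\lambda\phi y^2b_{13},\qquad \nu=\alpha_3-ju^2\im Y,
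\]
and with $b_{22}=0$, Eq.~(\ref{ode}) reads
\begin{equation}
\begin{aligned}
y'&=\tfrac12\nu y, & u'&=(\tr\Pi-\tfrac12\nu)u,\\
X'&=(\alpha_3-2\tr\Pi)X-j\re Y,\quad & Y'&=(\alpha_1-\tr\Pi-\tfrac12\nu)Y-j(\ii+u^2X),\\
Q_{ii}'&=\varepsilon\left[v^2U-\lambda\phi(v^2b_{ii})'\right], & q'&=-(\tr\Pi-\tfrac12\nu)q-\varepsilon\lambda\phi\,u^{-1}(uy^2b_{13})' .
\end{aligned}
\label{chart}
\end{equation}
Also $g=\alpha_1b_{11}+\alpha_3b_{33}-2jb_{13}$. Since $\Gamma_T(0)=\phi(0)/2\neq0$, Eq.~(\ref{alg}) determines $T$ as an analytic function, vanishing at the point
\begin{equation}
\mathcal K:\qquad Q_{ii}=p_i,\qquad y=u=X=Y=q=0 .
\end{equation}
Thus Eq.~(\ref{chart}) is an analytic autonomous system near $\mathcal K$, and $\mathcal K$ is a critical point at which the first integral vanishes.

Every term containing $\varepsilon$ has a factor $y^2$. The linearization is therefore triangular and independent of $\varepsilon$ and $\lambda$. There are three zero eigenvalues, which correspond to changes of the constants $Q_{ii}$. The others are
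\begin{equation}
y:\ \frac{1-p_3}2,\qquad u:\ \frac{1+p_3}2,\qquad Y:\ \frac\gamma2\ \text{(twice)},\qquad X:\ -(1+p_3),\qquad q:\ -\frac{1+p_3}2 .
\end{equation}
We conclude that \emph{every non-flat Kasner solution is a saddle point}.

On the invariant surface where only $y$ and $u$ differ from their values at $\mathcal K$, the metric is exactly Kasner and $T=0$. The directions $X$ and $Y$ are true departures from that solution, because at $y=u=q=0$ and $Q_{ii}=p_i$ we have
\begin{equation}
\Gamma(T)=\lambda\left[(1-p_3)X+\left(1+\tfrac12\gamma\right)\im Y^2\right].
\end{equation}
The torsion scalar has a decaying mode $t^{-1-p_3}$ and a growing mode $t^\gamma$. Neither is present for a diagonal frame.

We shall use the unstable manifold theorem with parameters \cite{HPS}. It provides a local invariant manifold tangent to the eigenspaces with positive eigenvalues. This manifold depends in a $C^1$ way on $(\varepsilon,\lambda)$, and its orbits tend to $\mathcal K$ exponentially as $\tau\to-\infty$. Here it is a graph over $(y,u,Y)$, and for $\varepsilon=0$ it is the set $Q_{ii}=p_i$, $X=q=0$.

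On its orbits with $y,u>0$, Eq.~(\ref{E1}) holds. If we place $t=0$ at $\tau=-\infty$, then $t/(\sqrt\varepsilon\,v\phi)\to1$. Since also $\xi\to0$ and $Z'\to0$, we obtain
\begin{equation}
T\to0,\qquad tH\to\diag(p_1,p_2,p_3),\qquad t\,\omega^{ab}{}_c\to0\qquad\text{as }t\to0 . \label{past}
\end{equation}

\section{De Sitter Universe}
\label{deSitter}

The diagonal frame admits a de Sitter solution, with Hubble rate $H_*=\sqrt{-T_*/6}$, when $\Gamma$ has a zero $T_*<0$. Since $\Gamma(0)=0$, there is a point between $T_*$ and $0$ at which $\Gamma_T=0$. Eq.~(\ref{alg}) has a fold near that point, and any solution which joins the branches must cross it. We assume that there is a single nondegenerate fold:
\begin{equation}
T_*\in I,\quad T_*<0,\quad\Gamma(T_*)=0,\qquad \Gamma_T\text{ has exactly one zero }T_c\text{ in }[T_*,0],\qquad\Gamma_{TT}(T_c)\neq0 . \label{hyp}
\end{equation}
Then $T_*$ is a simple zero and $\Gamma_c:=\Gamma(T_c)<0$. We first solve Eqs.~(\ref{ode})--(\ref{alg}) in the limit $\varepsilon=0$, then continue the crossing to $\varepsilon>0$, and finally control the late-time evolution.

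\subsection{Case $\varepsilon=0$}

In this subsection $\alpha_i=1-p_i$, and we put $\Delta=p_3-p_1>0$. The unstable manifold contains the orbit
\begin{equation}
\Pi=\diag(p_1,p_2,p_3),\qquad v=e^\tau,\qquad \xi=\left(e^{\ii\pi/4}e^{\alpha_1\tau},\;0,\;\ii e^{\alpha_3\tau}\right). \label{bg}
\end{equation}
Define $\zeta$ and $\sigma$ by $\sinh2\zeta=e^{2\Delta\tau}$ and $\sigma=1/\cosh2\zeta$. Then $w=\ii e^{\alpha_3\tau}(\cosh\zeta-\ii\sinh\zeta)$, which never vanishes. Moreover $(\ln\sinh\zeta)'=\Delta(1+\sigma)$ and $\sigma'=-2\Delta\sigma(1-\sigma^2)$, so $\sigma$ decreases from one to zero. Along this orbit $g$ equals
\begin{equation}
\bar g=e^{(\alpha_3-2)\tau}(\alpha_1+\Delta\sigma)\sinh\zeta>0 .
\end{equation}
It decays like $e^{\gamma\tau}$ in the past and like $e^{-(1+p_1)\tau}$ in the future. Its derivative satisfies
\begin{equation}
(\alpha_1+\Delta\sigma)(\ln\bar g)'=F(\sigma):=(\alpha_1+\Delta\sigma)(\alpha_1-2+\Delta\sigma)-2\Delta^2\sigma(1-\sigma^2).
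\end{equation}
The function $F$ is strictly convex on $[0,1]$, with $F(0)=\alpha_1(\alpha_1-2)<0$ and $F(1)=(\alpha_1+\Delta)\gamma>0$. It has exactly one zero there, and this zero is simple. Hence $\bar g$ has a single critical point $\tau_c$, which is a nondegenerate maximum.

Choose the amplitude $\bar\lambda=\Gamma_c/\bar g(\tau_c)<0$, and define $\bar T(\tau)$ by
\begin{equation}
\operatorname{sgn}(T_c-\bar T)\sqrt{\Gamma(\bar T)-\Gamma_c}=\operatorname{sgn}(\tau-\tau_c)\sqrt{\bar\lambda\bar g(\tau)-\Gamma_c}\,.
\end{equation}
The two sides are analytic diffeomorphisms, of $(T_*,0)$ and of the real line respectively, onto the same interval. Thus $\bar T$ is an analytic solution of Eq.~(\ref{alg}), with $\bar T'<0$, which runs from $0$ to $T_*$. Orbits which cross a fold in this manner are known as canards \cite{SW}.

\subsection{Case $\varepsilon>0$}
\label{cross}

Fix $\tau_-<\tau_c<\tau_+$, with $\tau_-$ so negative that the orbit (\ref{bg}) lies on the local unstable manifold at $\tau_-$. Let $\mathcal D$ be a thin complex rectangle around $[\tau_-,\tau_+]$, symmetric about the real axis. We choose it so that the orbit and $\bar T$ extend holomorphically to a neighbourhood of its closure, within the domain of analyticity of the equations, and so that the only zero of $\Gamma_T(\bar T(\tau))$ there is the simple zero at $\tau_c$. Let $\mathcal H$ be the real Banach space of bounded holomorphic functions on $\mathcal D$ which are real on the real axis. In this extension $\re\xi$ and $\im\xi$ are treated as independent variables.

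Let $(T,\lambda,\varepsilon)\in\mathcal H\times\mathbb R^2$ be close to $(\bar T,\bar\lambda,0)$. We solve Eq.~(\ref{ode}) on $\mathcal D$ with this prescribed function $T$. The initial point at $\tau_-$ is the point of the unstable manifold which has the same $(y,u,Y)$ as the orbit (\ref{bg}). By the usual theorem on dependence on parameters, the solution exists on $\mathcal D$ and is a $C^1$ function of $(T,\lambda,\varepsilon)$. The remaining equation is
\begin{equation}
\Phi(T,\lambda,\varepsilon):=\lambda g-\Gamma(T)=0\quad\text{in }\mathcal H .
\end{equation}

For $\varepsilon=0$ neither Eq.~(\ref{ode}) nor the initial point depends on $T$ or $\lambda$, so $\Phi=\lambda\bar g-\Gamma(T)$. The derivative with respect to $(T,\lambda)$ at $(\bar T,\bar\lambda,0)$ is
\begin{equation}
(\delta T,\delta\lambda)\mapsto\bar g\,\delta\lambda-\Gamma_T(\bar T)\,\delta T .
\end{equation}
This bounded map from $\mathcal H\times\mathbb R$ to $\mathcal H$ is an isomorphism. Indeed, the unique preimage of $\psi\in\mathcal H$ is
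\begin{equation}
\delta\lambda=\frac{\psi(\tau_c)}{\bar g(\tau_c)},\qquad \delta T=\frac{\bar g\,\delta\lambda-\psi}{\Gamma_T(\bar T)},
\end{equation}
where the singularity at $\tau_c$ is removable.

The implicit function theorem now gives, for all small $\varepsilon$, an amplitude $\lambda(\varepsilon)$ and an analytic solution of Eqs.~(\ref{ode})--(\ref{alg}) on $[\tau_-,\tau_+]$. As $\varepsilon\to0$ they converge to $\bar\lambda$ and to the solution of the previous subsection. Near $\tau_-$, $T$ is the root of Eq.~(\ref{alg}) close to zero. The solution therefore continues into the past along the unstable manifold, and satisfies Eqs.~(\ref{E1}) and (\ref{past}).

\subsection{Late-time behaviour}

The limit $\varepsilon\to0$ is not uniform at late times, since the term $\varepsilon v^2U$ eventually dominates. We return to the original variables, use $N=\ln v$ as time, and define
\begin{equation}
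\vartheta=\tr P,\qquad \Sigma=\frac P\vartheta-\frac13\one,\qquad z=\vartheta|\mu|,\qquad r=\frac{\mu_3}{\mu_1},\qquad \kappa=\frac{3U}{\vartheta^2}.
\end{equation}
Eq.~(\ref{E1}) says that $\kappa=1-\frac32|\Sigma|^2$, where $|\Sigma|^2=\tr\Sigma^2$.

By Eq.~(\ref{scale}), $z=|\lambda||\xi|\tr\Pi/v^2$. On the orbit (\ref{bg}), the quantities $z$, $r$ and $\bar T-T_*$ all tend to zero as $\tau\to\infty$. Given $\delta>0$, we can therefore choose first $\tau_+$ large and then $\varepsilon$ small so that, after a small constant rotation of the $(1,3)$ plane, the data at $\tau_+$ obey
\begin{equation}
\vartheta>0,\qquad z,\ |r|,\ |T-T_*|<\delta,\qquad \Sigma_{13}=0,\qquad\Sigma_{33}-\Sigma_{11}>\Delta/2 . \label{data}
\end{equation}
We show that such data evolve to de Sitter if $\delta$ is small. All constants below depend only on $f$ and $\Delta$. In particular they are independent of the initial value of $\vartheta$, and hence of $\varepsilon$.

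Consider the maximal interval on which $|r|\le\frac12$ and both $z$ and $|T-T_*|$ stay below a small fixed number. Since $U(T_*)=-\phi^2T_*/2>0$, on this interval $0<\kappa\le1$, $\vartheta$ is bounded away from zero, and $|P|\le\vartheta$. The matrix $B$ is a smooth function of $\mu$, homogeneous of degree one. The equations are
\begin{equation}
P_N=-P+\frac U\vartheta\one+\phi_NB,\qquad \mu_N=-\Big(\frac13\one+\Sigma\Big)\mu ,
\end{equation}
so $B$ and $B_N$ are $O(|\mu|)$. Differentiation of Eq.~(\ref{E3}) gives
\[
\left(\Gamma_T-f_{TT}\langle B,B\rangle\right)T_N=O(z).
\]
The coefficient is bounded away from zero, since $\Gamma_T(T_*)\neq0$ and $\langle B,B\rangle=O(z^2)$. The system is thus regular, and $\phi_NB=O(z^2/\vartheta)$. It follows that
\begin{equation}
(\vartheta^2)_N=-2\vartheta^2+6U+O(z^2),\qquad \Sigma_N=-\kappa\Sigma+O(z^2), \label{late}
\end{equation}
and
\begin{equation}
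(\ln z)_N\le-\frac32|\Sigma|^2+|\Sigma|-\frac13+O(z^2)\le-\frac16+O(z^2)\le-\frac17 .
\end{equation}
Hence $z$ decays exponentially, and $T-T_*=O(z)$ by Eq.~(\ref{E3}).

It remains to bound $r$, which keeps $\mu\cdot\mu$ away from zero. Let $\Sigma_+$ be the initial shear, and set
\[
S=\exp\Big(-\int\kappa\,dN\Big),\qquad E=\Sigma-S\Sigma_+ ,
\]
with the integral taken from the initial time. Then $|E|_N\le-\kappa|E|+O(z^2)$, so that
\begin{equation}
|E|+\int\kappa|E|\,dN=O(\delta^2). \label{Ebound}
\end{equation}
Since $|\Sigma_+|^2\le\frac23$, we have $1-\kappa=\frac32|\Sigma|^2\le2S+3|E|^2$. For small $\delta$ this gives $1\le2\kappa+4S$. The equation $r_N=-(\Sigma_{33}-\Sigma_{11})r-\Sigma_{13}(1-r^2)$ therefore yields
\begin{equation}
|r|_N\le-\tfrac12\Delta S|r|+O(|E|)\le-S\left[\tfrac12\Delta|r|-O(\delta^2)\right]+O(\kappa|E|).
\end{equation}
The first term on the right is negative unless $|r|=O(\delta^2)$, and the integral of the second is bounded by Eq.~(\ref{Ebound}). Thus $|r|=O(\delta)$.

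None of the bounds which define the interval is reached, and the solution exists for all later $N$. Eq.~(\ref{late}) gives $\vartheta^2\to3U(T_*)$. Hence $\kappa\to1$, $\Sigma\to0$ and $H\to H_*\one$, and the proper time tends to infinity. Finally $\mu\to0$ and $\dot Z=-HZ+(Z\cdot HZ)Z\to0$, so the connection (\ref{conn}) tends to zero. Together with Section \ref{cross}, this proves our main result.

\medskip\noindent\textbf{Result 3.} \emph{Let $f$ satisfy condition (\ref{hyp}), and let $(p_1,p_2,p_3)$ be any non-flat Kasner exponents. For every sufficiently small $\varepsilon>0$ there is an analytic vacuum solution on $0<t<\infty$, with a Bianchi I metric and homogeneous torsion, such that}
\begin{align*}
T&\to0, & tH&\to\diag(p_1,p_2,p_3), & t\,\omega^{ab}{}_c&\to0 &&\text{as }t\to0,\\
T&\to T_*, & H&\to\sqrt{-T_*/6}\;\one, & \omega^{ab}{}_c&\to0 &&\text{as }t\to\infty .
\end{align*}

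\subsection{Sudden singularities}

Now fix a stronger amplitude, $\lambda<\bar\lambda$. For $\varepsilon=0$ the torsion scalar reaches $T_c$ before $\tau_c$, at a time when $\bar g'>0$.

Regard $\mathcal C=\lambda g-\Gamma$ as a function of $(v,\xi,Q,T)$, and let $\mathcal C_\tau$ be its derivative along Eq.~(\ref{ode}) at fixed $T$. Then $T'=-\mathcal C_\tau/\mathcal C_T$. Multiplying all the equations by $\mathcal C_T$ gives a vector field which is smooth at the fold. For $\varepsilon=0$ its orbit meets the surface $\mathcal C_T=0$ at a point where $\mathcal C_\tau=\lambda\bar g'\neq0$. The crossing is transverse, because the derivative of $\mathcal C_T$ along the orbit is $\lambda\bar g'\,\Gamma_{TT}(T_c)\neq0$. Both properties persist for small $\varepsilon$ and for nearby data.

On these orbits $\dot T$ diverges at a finite time. By Eq.~(\ref{ders}), $f_{TT}(T_c)=-\phi/(2T_c)\neq0$, so $\dot\phi$ diverges too. The trace of Eq.~(\ref{FE}) is
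\begin{equation}
R=4\Lambda-\frac{2\dot\phi}\phi\tr(H-B)=4\Lambda-\frac{2\dot\phi\tr Q}{\sqrt\varepsilon\,v\phi^2},
\end{equation}
and $\tr Q$ is close to one. Therefore, \emph{for each $\lambda<\bar\lambda$ and all small $\varepsilon>0$, the orbit which leaves the Kasner point as in Section \ref{cross} ends with $|R|\to\infty$ while the metric, $H$ and $T$ remain finite, and so do all nearby orbits.} This is a sudden singularity in the sense of ref.~\cite{sudden}.

\subsection{Power-law theory}

For $f=T+f_0T^n$, with integer $n\ge2$, we have
\begin{equation}
\Lambda=\frac{(n-1)f_0T^n}{2\phi},\qquad \Gamma=\frac T2\left[1+(2n-1)f_0T^{n-1}\right].
\end{equation}
A zero $T_*<0$ exists exactly when $\operatorname{sgn}f_0=(-1)^n$, as found in ref.~\cite{PSB}. On $[T_*,0]$ the function $\phi$ is monotonic, with $\phi(T_*)=(n-1)/(2n-1)>0$, and $\Gamma_{TT}\neq0$ for $T<0$. Condition (\ref{hyp}) holds, and Result 3 applies to every power-law model with a de Sitter vacuum.

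Result 2 applies for either sign of $f_0$. For even $n$ the periodic perturbations inflate if $f_0>0$ and recollapse if $f_0<0$. For odd $n$ both outcomes occur arbitrarily close to each Kasner solution.

\subsection{Exponential theory}

Let $f=T+f_0(1-e^{-pT^n})$, with integer $n\geq1$ and $f_0p\neq0$. Result 2 applies whenever $f_T(0)>0$. For Result 3, take $f_0<0$ and $(-1)^np>0$. For $T<0$ we then have $x:=pT^n>0$, $\phi\geq1$ and
\begin{equation}
\Gamma=\frac T2+\frac{|f_0|}2\left[1-(1+2nx)e^{-x}\right],\qquad
\Gamma_T=\frac12-n^2|f_0||p|^{1/n}x^{1-1/n}\Big(x-1+\frac1{2n}\Big)e^{-x}.
\end{equation}
The function subtracted in $\Gamma_T$ is strictly log-concave where it is positive, and it tends to zero as $x\to\infty$. Hence $\Gamma_T$ has at most two zeros for $T<0$, and they are simple if it changes sign.

For sufficiently large $|f_0|$, $\Gamma$ is positive at some $T<0$. The negative zero of $\Gamma$ nearest the origin then lies strictly between the two zeros of $\Gamma_T$. Condition (\ref{hyp}) holds, and Result 3 applies.

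\section{Discussion}
\label{conc}

We have studied the stability of the Kasner universe in the full nonlinear vacuum equations of $f(T)$ gravity, allowing the frame to vary together with the metric. With a diagonal frame a small perturbation only leads to another Kasner solution \cite{ST}. Without that restriction the Kasner universe is unstable in every nonlinear theory considered here, since a small periodic distortion of the frame generates an effective cosmological constant.

For homogeneous torsion, the algebraic constraint $f=2Tf_T$ is replaced by Eq.~(\ref{E3}) and the torsion scalar evolves. The inequality (\ref{gamma}) gives it a growing mode at every non-flat point of the Kasner circle. Under condition (\ref{hyp}), this mode can carry the universe from $T=0$ to the de Sitter vacuum at $T=T_*$. The construction does not use the free function of ref.~\cite{IGO}: the connection is fixed by the metric and a constant one-form, and the solutions are analytic. They descend to a three-torus in the covariant formulation, where by Result 2 the flat connection must have nontrivial holonomy.

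We do not claim that this evolution is generic. The smooth crossing of the fold selects one amplitude $\lambda(\varepsilon)$, and stronger perturbations end in a sudden singularity. We have not determined the fate of all weaker perturbations, nor treated theories with several folds between $T_*$ and zero. The stability of the connecting solutions under inhomogeneous perturbations also remains open.

\end{document}
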